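\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The \textsc{ABC}-equation with $A+B+C\neq0$]{The \textsc{ABC}-equation
  with $A+B+C\neq 0$: all (quasi) integrable cases and their symplectic
  structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the equation $Au_xu_{yt}+Bu_yu_{xt}+Cu_tu_{xy}=0$ with
  $S=A+B+C\neq0$. Besides the Lagrangian case, ten sets of parameters were
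  known to admit a B\"acklund transformation between the tangent and cotangent
  equations. We prove that such a transformation exists if and only if $3A/S$,
  $3B/S$, $3C/S$ are integers, even when nonlocal coefficients are allowed.
  This gives infinitely many new cases. The transformation is constructed
  explicitly and is proved to be essentially unique and symplectic. We also
  show that for $S\neq0$ all recursion operators are essentially scalar.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \textsc{ABC}-equation
\begin{equation}\label{abc}
  Au_xu_{yt}+Bu_yu_{xt}+Cu_tu_{xy}=0
\end{equation}
with nonzero real coefficients. Put $S=A+B+C$. For $S=0$ the equation describes
Veronese webs~\cite{Zakh} and has a recursion operator~\cite{MS}. For $S\neq0$
it still has a dispersionless Lax pair~\cite{BFT}, from which nonlocal
conservation laws were derived in~\cite{KSM}. For $A=B=C$ it is
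Lagrangian~\cite{FKT}.

Using computer algebra, Krasil'shchik~\cite{I} found ten further sets of
parameters with $S\ne0$ for which the tangent and cotangent equations
of~\eqref{abc} are related by a B\"acklund transformation. He called these
transformations quasi-integrable structures and left their integrability
conditions unchecked. The sequel~\cite{II} treats the same ten cases. It adds
recursion operators and some inverse structures, and obtains hierarchies by
composition.

Here the problem is solved for all $S\neq0$. We show that the ten cases are
four points of an infinite two-dimensional lattice of equations, each of which
carries a quasi-integrable structure. No other equation with $S\neq0$ carries
one. The structure is essentially unique, and it satisfies the integrability
condition: it is symplectic.

Section~\ref{sec:basic} fixes the definitions. The main theorem is stated and
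proved in Section~\ref{sec:cases}. Three longer calculations are placed in
Appendices~\ref{app:transport}--\ref{app:nonexact}.

\section{Basic facts}\label{sec:basic}

For the general theory of coverings see \cite[Section~2]{I} and~\cite{KV}. From
now on $S\neq0$.

\subsection{Equations}

Write $(x^1,x^2,x^3)=(x,y,t)$. Subscripts of $u$, $q$, $w$ denote derivatives,
and $D_i$ are the total derivatives. Unless stated otherwise, $(i,j,k)$ is a
cyclic permutation of $(1,2,3)$, and $\sum$ runs over the three such
permutations. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$, let
$\one=(1,1,1)$, and set
\[
  a=(a_1,a_2,a_3)=(A,B,C)/S,\qquad n=3a.
\]
Then $\sum a_i=1$, and \eqref{abc} is the equation
$\E=\{F=0\}$ with $F=\sum a_iu_iu_{jk}$.

We include its linearization $\ell$ in the family
\begin{equation}\label{L}
  L_\beta=\sum\bigl(a_iu_iD_jD_k+\beta_iu_{jk}D_i\bigr),\qquad
  \beta\in\mathbb{R}^3,\quad \textstyle\sum\beta_i=1.
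\end{equation}
In the adjoint of $L_\beta$, the coefficient of $u_{jk}D_i$ is
$a_j+a_k-\beta_i$, and the free term is $\sum(a_i-\beta_i)u_{123}=0$. Hence
\begin{equation}\label{ell}
  \ell=L_a,\qquad \ell^*=L_{\one-2a}.
\end{equation}
The tangent and cotangent equations are $\ell q=0$ and $\ell^*p=0$ over $\E$.
(The cotangent variable of~\cite{I} is proportional to $u_tp$.)

All $L_\beta$ have the same irreducible principal symbol
$g=\sum a_iu_i\xi_j\xi_k$. In the coordinates $\lambda_i=a_iu_i/\xi_i$, the
cone $V=\{g=0\}$ becomes the plane
\[
  \lambda_1+\lambda_2+\lambda_3=0.
\]
We write $\lambda^\beta$ for
$\lambda_1^{\beta_1}\lambda_2^{\beta_2}\lambda_3^{\beta_3}$.

\subsection{Linear coverings and B\"acklund transformations}\label{ssec:mod}

Let $K_0$ be the field of rational functions on $\E$, and let $K\supset K_0$ be
\emph{any} field to which the $D_i$ extend as commuting derivations. For
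example, $K$ may consist of the meromorphic functions on a connected analytic
covering of $\E$, so that nonlocal coefficients are allowed. A \emph{constant}
is an element of $K$ killed by all $D_i$. Let $\D=K[D_1,D_2,D_3]$, and let
$\sigma_P\in K[\xi]$ denote the principal symbol of $P\in\D$.

We use one standard fact \cite[Appendix~D.3]{HTT}. Filter a finitely generated
$\D$-module $M$ by assigning weights to finitely many generators. Then the
support $\Char M$ of the $K[\xi]$-module $\gr M$ does not depend on these
choices, and for every submodule $M'$
\begin{equation}\label{char}
  \Char M=\Char M'\cup\Char(M/M').
\end{equation}

Call $P\in\D$ \emph{reduced} if $g\nmid\sigma_P$. An element $r$ of a
$\D$-module is \emph{negligible} if it is killed by a reduced operator, or
equivalently if $V\not\subset\Char\D r$. By~\eqref{char}, the negligible
elements form a submodule, and an extension of a negligible module by a
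negligible module is negligible. A solution $q$ of $L_\beta q=0$ is \emph{free}
if its annihilator is exactly $\D L_\beta$.

Any operator outside $\D L_\beta$ can be made reduced by subtracting an element
of $\D L_\beta$, and a product of reduced operators is reduced. This has two
consequences.
\begin{itemize}
\item[(a)] A solution of $L_\beta q=0$ is either free or negligible, and not
  both.
\item[(b)] If $q$ is free, then $\D q$ has no nonzero negligible elements, and
  its quotient by any nonzero submodule is negligible.
\end{itemize}
In particular, no differential relation ties a negligible element to a free
solution. A typical negligible element is $u_ih$ with $D_jh=D_kh=0$.

A \emph{linear covering} of $L_\beta q=0$ is a $\D$-module $M$ with a free
solution $q$. The elements of $M$ are the fiberwise linear functions on the
covering. The basic way to enlarge $M$ is to \emph{adjoin a potential}. Let
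$\nabla_l=D_l-\varkappa u_{il}/u_i$ with $\varkappa\in\mathbb{R}$, and let
$r_j,r_k\in M$ satisfy $\nabla_jr_k=\nabla_kr_j$. The relations
$\nabla_jw=r_j$, $\nabla_kw=r_k$ define the module
$M\oplus\bigoplus_{m\geq0}K\,D_i^mw$, which is the covering associated with a
two-component conservation law. Its quotient by $M$ is negligible.

A \emph{B\"acklund transformation} between $L_\beta$ and $L_{\beta'}$ is a
$\D$-module $M$ with free solutions $q$ and $p$ of $L_\beta q=0$ and
$L_{\beta'}p=0$ such that $\D q\cap\D p\neq0$. The last condition only excludes
the case in which $q$ and $p$ are unrelated. It means that
\begin{equation}\label{PQ}
  Pp=Qq\quad\text{for some reduced }P,\ Q.
\end{equation}
It holds automatically when $M/\D q$ is negligible, since the free module
$\D p$ cannot embed in $M/\D q$. Thus the definition covers the transformations
built from potentials in \cite{I,II}.

\subsection{Nonlocal structures}

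A \emph{quasi-integrable structure} is a B\"acklund transformation between
$\ell$ and $\ell^*$. A \emph{recursion operator} is one between $\ell$ and
$\ell$, or between $\ell^*$ and $\ell^*$.

Let $\vol=dx^1\wedge dx^2\wedge dx^3$. The Green form $G$ is defined, up to
$d_h$-exact terms, by
\[
  d_hG(q,p)=\bigl(p\,\ell(q)-q\,\ell^*(p)\bigr)\vol.
\]
Suppose that the defining relations of a quasi-integrable structure have a
solution in Cartan $1$-forms on a covering $\tilde\E$ of $\E$, with $q=d_vu$.
Here $d_v$ is the Cartan differential. Then $G(q,p)$ is a $d_h$-closed form of
type $(2,2)$. We call the structure \emph{symplectic} if this can be arranged
so that $G(q,p)$ is not $d_h$-exact, while $d_vG(q,p)$ is. In other words,
$G(q,p)$ defines a nonzero closed element of the term $E_1^{2,2}$ of the
$\mathscr{C}$-spectral sequence of $\tilde\E$. For local operators this is the
usual integrability condition~\cite{KV}.

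\section{(Quasi) Integrable cases}\label{sec:cases}

\begin{theorem}\label{main}
  Let $S\neq0$, and let the coefficient field $K$ be arbitrary.
  \begin{enumerate}
  \item Equation~\eqref{abc} has a quasi-integrable structure if and only if
    \[
      n=\Bigl(\frac{3A}{S},\frac{3B}{S},\frac{3C}{S}\Bigr)\in\mathbb{Z}^3.
    \]
    In this case a structure is given by $N=\frac12\sum|n_i-1|$ steps of the
    form~\eqref{step} below.
  \item Any two quasi-integrable structures $q\mapsto p$ and $q\mapsto p'$
    satisfy $p'=cp+r$, where $c$ is constant and $r$ is negligible. For all
    $A,B,C$ with $S\ne0$, every recursion operator has the form
    $q\mapsto cq+r$ with $c$ and $r$ of the same kind.
  \item The structure constructed in \textup{(1)} is symplectic.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The admissible equations correspond to the triples of nonzero integers with
  $n_1+n_2+n_3=3$. The point $(1,1,1)$ is the Lagrangian case. Up to
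  permutations of $x,y,t$, the cases (2)--(11) in the list of
  \cite[Section~3]{I} are the following.
  \begin{center}
    \begin{tabular}{c|cccc}
      $n$ & $(3,3,-3)$ & $(3,2,-2)$ & $(3,1,-1)$ & $(2,2,-1)$\\ \hline
      cases & 2, 3 & 4, 6, 8 & 5, 7, 9 & 10, 11
    \end{tabular}
  \end{center}
  Case~10 must be read as $A=C$, $2B=-C$, as in Appendix~D of~\cite{I} and
  in~\cite{II}. These four points are exactly the remaining ones with
  $\max n_i\leq3$. All points with $\max n_i\geq4$ are new.
\end{remark}

\begin{remark}
  Part (2) applies to the recursion operators found in~\cite{II} for $S\neq0$.
  Each of them is either negligible or a multiple of the identity plus a
  negligible term. Composing with them therefore gives no new structures modulo
  negligible terms.
\end{remark}

\subsection{Construction}\label{ssec:constr}

For $\gamma\in\mathbb{R}^3$ with $\sum\gamma_i=0$, consider the system
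\begin{equation}\label{dirac}
  \begin{gathered}
    \phi^1+\phi^2+\phi^3=0,\\
    a_iu_iD_j\phi^j-a_ju_jD_i\phi^i=u_{ij}(\gamma_i\phi^j-\gamma_j\phi^i).
  \end{gathered}
\end{equation}
It is invariant under all permutations of the indices.

\begin{proposition}\label{prop:step}
  For each $i$, system~\eqref{dirac} is obtained from the equation
  $L_{\gamma+e_i}\phi^i=0$ by adjoining one potential.
\end{proposition}

\begin{proof}
  Since $\sum\gamma_i=\sum\phi^i=0$, the expression
  $\gamma_i\phi^j-\gamma_j\phi^i$ is the same for the three cyclic pairs.
  Multiply the equation for the pair $(i,j)$ by $a_ku_k$ and add. The left-hand
  sides cancel, and the right-hand sides give a multiple of $F$. So any two of
  the differential equations imply the third.

  Now let $(i,j,k)$ be any permutation, and put $q=\phi^i$, $w=\phi^j$.
  Eliminating $\phi^k$, we obtain the equivalent system
  \begin{equation}\label{step}
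    \begin{aligned}
      a_iu_iw_j-\gamma_iu_{ij}w&=a_ju_jq_i-\gamma_ju_{ij}q,\\
      a_iu_iw_k-\gamma_iu_{ik}w&=-a_ku_kq_i-a_iu_iq_k-\gamma_ju_{ik}q.
    \end{aligned}
  \end{equation}
  It defines a potential with $\varkappa=\gamma_i/a_i$. Take $(i,j,k)=(1,2,3)$
  and denote the right-hand sides by $J_2$ and $J_3$. The compatibility
  condition is
  \[
    D_3J_2-D_2J_3-\frac{\gamma_1+a_1}{a_1u_1}\,(u_{13}J_2-u_{12}J_3)=0.
  \]
  On $\E$ we have
  \begin{align*}
    D_3J_2-D_2J_3&=\textstyle\sum a_iu_iq_{jk}+(a_2+a_3)u_{23}q_1
                   +\gamma_2u_{13}q_2+(a_1-\gamma_2)u_{12}q_3,\\
    u_{13}J_2-u_{12}J_3&=a_1u_1(u_{12}q_3-u_{23}q_1).
  \end{align*}
  Hence the condition is exactly $L_{\gamma+e_1}q=0$.
\end{proof}

Thus \eqref{step} with $\gamma=\beta-e_i$ leads from $L_\beta$ to
$L_{\beta-e_i+e_j}$, and it is a covering in both directions. If
$\beta'-\beta\in\mathbb{Z}^3$, join $\beta$ to $\beta'$ by
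$N=\frac12\sum|\beta_i'-\beta_i|$ such steps. Let $M$ be the module generated by
$q^{(0)},\dots,q^{(N)}$ subject to the corresponding relations~\eqref{step}. By
Proposition~\ref{prop:step}, $M$ is a tower of potentials over either end of
the chain. So $q^{(0)}$ and $q^{(N)}$ are free and $M/\D q^{(0)}$ is
negligible. Hence $M$ is a B\"acklund transformation between $L_\beta$ and
$L_{\beta'}$.

By~\eqref{ell}, for $\ell$ and $\ell^*$ we have $\beta'-\beta=\one-n$. This
proves the existence statement of Theorem~\ref{main}(1).

\subsection{\texorpdfstring{$A=4B$, $C=-2B$}{A=4B, C=-2B}}

This is the new case with the shortest chain. The equation is
\[
  4u_xu_{yt}+u_yu_{xt}-2u_tu_{xy}=0,
\]
and the structure is $q=q^{(0)}\mapsto p=q^{(3)}$, where for $m=0,1,2$
\begin{align*}
  4u_xq^{(m+1)}_t+(3m-1)u_{xt}q^{(m+1)}&=-2u_tq^{(m)}_x-(3m-2)u_{xt}q^{(m)},\\
  4u_xq^{(m+1)}_y+(3m-1)u_{xy}q^{(m+1)}&=-u_yq^{(m)}_x-4u_xq^{(m)}_y
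                                         -(3m-2)u_{xy}q^{(m)}.
\end{align*}

\subsection{Completeness of the list and uniqueness}

Given a relation~\eqref{PQ}, let $s$ be the restriction of $\sigma_Q/\sigma_P$
to $V$. It is a nonzero homogeneous rational function of $\lambda$ with
coefficients in $K$. The next proof extracts information from the dependence of
$s$ on $u$. Symbol arguments of a similar kind were applied to Lax pairs
in~\cite{CK}.

\begin{proposition}\label{prop:rigid}
  Suppose that $L_\beta$ and $L_{\beta'}$ are related by a B\"acklund
  transformation, and put $\varepsilon=\beta'-\beta$. Then
  $\varepsilon\in\mathbb{Z}^3$ and $s=c\lambda^\varepsilon$ with a constant
  $c$. In particular, $s$ has degree zero.
\end{proposition}

\begin{proof}
  \emph{Step 1: the transport equation.} Put
  $\partial_{ij}=\partial/\partial\lambda_i-\partial/\partial\lambda_j$ and
  \[
    v_{ij}=\frac{u_{ij}}{a_ia_ju_iu_j},\qquad
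    b_k=(a_j\lambda_i-a_i\lambda_j)\frac{\partial_{ij}s}{s}+\varepsilon_k.
  \]
  The equation $F=0$ means $\sum v_{ij}=0$. In Appendix~\ref{app:transport} we
  show that
  \begin{equation}\label{transport}
    \sum\frac{\lambda_i^2}{a_iu_i}\,\frac{D_is}{s}
    =\sum v_{ij}\lambda_i\lambda_jb_k,
  \end{equation}
  where $D_i$ acts on the coefficients of $s$ with $\lambda$ fixed. Let $m$ be
  the degree of $s$. Since $\sum a_i=1$ and
  $\sum\lambda_i=\sum\varepsilon_i=0$, Euler's identity gives
  \begin{equation}\label{euler}
    \textstyle\sum b_k=m.
  \end{equation}

  \emph{Step 2: linearization.} Derivations extend uniquely to algebraic
  extensions, so we may assume that $K$ is algebraically closed. Write
  \[
    s=\rho\,\lambda_1^m\prod_{\nu\geq1}(z-\theta_\nu)^{m_\nu},\qquad
    z=\lambda_2/\lambda_1,
  \]
  with $\rho\in K$, distinct $\theta_\nu\in K$ and nonzero integers $m_\nu$.

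  Let $d_v$ be the K\"ahler differential of $K$ over $\mathbb{R}(x^1,x^2,x^3)$.
  The differentials form a $\D$-module, and $d_v$ commutes with the $D_i$. The
  internal coordinates on $\E$ are algebraically independent, so their
  differentials are linearly independent. Hence $\omega=d_vu$ is a free
  solution of $\ell\omega=0$.

  Let $M$ be the module generated by $\omega$, $\omega_0=d_v\rho/\rho$ and
  $\omega_\nu=d_v\theta_\nu$. Give $\omega$ weight $0$ and the other generators
  weight $1$. Put
  \[
    \Sigma=\frac{d_vs}{s}=\omega_0-\sum_{\nu\geq1}
    \frac{m_\nu\omega_\nu}{z-\theta_\nu}.
  \]
  Applying $d_v$ to~\eqref{transport} gives
  \begin{equation}\label{lin}
    \sum\frac{\lambda_i^2}{a_iu_i}D_i\Sigma
    =\sum\frac{\lambda_i\lambda_jb_k}{a_ia_ju_iu_j}D_iD_j\omega
    +(\text{terms of weight}\leq1).
  \end{equation}
  After clearing denominators, this is a finite set of relations in $M$.

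  Since $M\supset\D\omega$, formula~\eqref{char} gives $V\subset\Char M$. So
  $\gr M$ has a nonzero fiber at the generic point $\xi_i=a_iu_i/\eta_i$ of
  $V$. Here $\sum\eta_i=0$, and $\eta_1,\eta_2$ are algebraically independent
  over $K$. A nonzero linear functional on this fiber yields elements
  $\hat\omega,\hat\omega_0,\hat\omega_1,\dots$ of $K(\eta)$, not all zero, that
  satisfy the weight~$2$ part of~\eqref{lin}:
  \begin{equation}\label{symb}
    \hat\Sigma(\lambda)\sum\frac{\lambda_i^2}{\eta_i}=\hat\omega\,\Phi(\lambda),
    \qquad
    \Phi(\lambda)=\sum\frac{\lambda_i\lambda_j}{\eta_i\eta_j}\,b_k(\lambda).
  \end{equation}
  Here $\hat\Sigma=\hat\omega_0-\sum_\nu m_\nu\hat\omega_\nu/(z-\theta_\nu)$.
  If $\hat\omega=0$, then $\hat\Sigma=0$, and all $\hat\omega_\nu$ vanish. Thus
  $\hat\omega\neq0$.

  \emph{Step 3: the double zero.} On the plane $\sum\lambda_i=0$,
  \[
    \sum\frac{\lambda_i^2}{\eta_i}
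    =-\frac{(\lambda_1\eta_2-\lambda_2\eta_1)^2}{\eta_1\eta_2\eta_3}.
  \]
  The function $\hat\Sigma$ is regular at $\lambda=\eta$, because
  $\theta_\nu\in K$. By~\eqref{symb}, both $\Phi$ and its differential in
  $\lambda$ vanish at $\lambda=\eta$.

  By~\eqref{euler}, $\Phi(\eta)=m$. So $m=0$ and $\sum b_k=0$ identically. The
  differential of $\Phi$ at $\eta$ then equals
  $-\sum b_k(\eta)\,d\lambda_k/\eta_k$, and it must be a multiple of
  $\sum d\lambda_k$. As $\eta$ is generic, we conclude that
  \begin{equation}\label{bk}
    b_1/\lambda_1=b_2/\lambda_2=b_3/\lambda_3.
  \end{equation}

  \emph{Step 4: integration.} Since $m=0$, $s$ is a function of $z$, and
  $\partial_{ij}s=\lambda_k\lambda_1^{-2}\,ds/dz$. For $\lambda=(1,z,-1-z)$,
  the equality $b_3/\lambda_3=b_1/\lambda_1$ becomes
  \[
    \frac1s\frac{ds}{dz}=\frac{\varepsilon_2}{z}+\frac{\varepsilon_3}{1+z}.
  \]
  The residues of the logarithmic derivative of a rational function are
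  integers. Hence $\varepsilon\in\mathbb{Z}^3$ and $s=c\lambda^\varepsilon$
  with $c\in K$.

  By~\eqref{bk}, the right-hand side of~\eqref{transport} is a multiple of
  $\sum v_{ij}=0$. The squares $\lambda_1^2,\lambda_2^2,\lambda_3^2$ are
  linearly independent on the plane, so $D_ic=0$ for all $i$.
\end{proof}

Taking $\varepsilon=\one-n$ completes the proof of Theorem~\ref{main}(1).

\begin{proof}[Proof of Theorem~\ref{main}(2)]
  Let $q$ and $p$ be free solutions of the same $L_\beta$ related
  by~\eqref{PQ}. Then $s=c$. So $P$ and $Q$ have the same order, and modulo
  $\D L_\beta$ the operator $Q-cP$ equals some $Q_1$ of smaller order. We get
  $P(p-cq)=Q_1q$. If $p-cq$ were free, this would be a B\"acklund
  transformation with $s$ of nonzero degree, contradicting
  Proposition~\ref{prop:rigid}. By~(a), $p-cq$ is negligible.

  Given two quasi-integrable structures, glue their modules along $\D q$.
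  By~(b), any two nonzero submodules of $\D q$ have nonzero intersection. Hence
  $\D p\cap\D p'\neq0$, and the previous paragraph applies to $p$ and $p'$.
\end{proof}

\subsection{The symplectic property}

Let $n\in\mathbb{Z}^3$. We work in the domain $u_1,u_2,u_3>0$; the other sign
choices are reached by the symmetries $x^i\mapsto-x^i$.

The proof writes the Lax pair of~\cite{BFT} as a closed $2$-form of rank two
and introduces Darboux coordinates at its singular points, following
Krichever~\cite{Kr}. Formula~\eqref{penrose} below is a formal version of the
Penrose transform, cf.~\cite{JT,Bog}. A related Chern--Simons construction
gives the Lagrangian of the dispersionless KP equation~\cite{BHRS}.

\subsubsection{The covering}

Introduce an auxiliary variable $z$ and put $\lambda=(1,z,-1-z)$. The points
$z=\infty,0,-1$ are denoted by $O_1,O_2,O_3$, and $\zeta$ is a local parameter
at the point in question. At each $O_i$, let $\varphi$ be the real formal
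series in $\zeta^{1/3}$ with $\varphi^3=\lambda^{-n}$. For
$\beta\in a+\mathbb{Z}^3$, the symbol $\lambda^\beta$ means
$\varphi^{-1}\lambda^{\beta-a}$. Let $d=d_h+dz\wedge\partial_z$ and
$\bd=d+d_v$.

For a function $\chi$, set
\[
  \Theta_\chi=\varphi\Bigl(\lambda_1D_2(\chi)\,dx^2-\lambda_2D_1(\chi)\,dx^1
  +\frac{a_3\chi}{\lambda_3}\,dz\Bigr),\qquad \Theta=\Theta_u.
\]
Using $(\varphi\lambda_i)'=\varphi\,(a_k/\lambda_k-a_j/\lambda_j)$, we find
\begin{equation}\label{Omega}
  \Omega:=d\Theta=-\varphi\Bigl(dz\wedge\sum\frac{a_iu_i}{\lambda_i}\,dx^i
  +\sum\lambda_ku_{ij}\,dx^i\wedge dx^j\Bigr).
\end{equation}
Thus $\Omega^2=2\varphi^2F\,dz\wedge\vol$ for any function $u$. On $\E$, this
identity and its polarization give
\begin{equation}\label{polar}
  \Omega^2=0,\qquad
  \Omega\wedge d\Theta_\chi=\varphi^2\ell(\chi)\,dz\wedge\vol.
\end{equation}

We write $O(\zeta^r)$ for $\zeta^r$ times a power series in $\zeta$. For forms,
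this refers to the coefficients in the frame $dx^1,dx^2,dx^3,d\zeta/\zeta$.

\begin{proposition}\label{prop:darboux}
  There is a covering $\tilde\E$ of $\E$, built by successively adjoining
  potentials of two-component conservation laws, on which
  $\Theta=Y\,dX+dZ$ at each point $O_i$. Here
  \[
    X=x^i+O(\zeta),\qquad Y=O(\zeta^{-a_i}),\qquad Z=Z^0+O(\zeta^{1-a_i}),
  \]
  with $Z^0=0$ at $O_1$ and $O_2$, and $Z^0=-\varphi\lambda_2u$ at $O_3$.
\end{proposition}

The proof is in Appendix~\ref{app:darboux}. At each $O_i$ define
\[
  \cH=Y\,d_vX+d_vZ,\qquad \vartheta=\Theta+\cH=Y\,\bd X+\bd Z.
\]
Then $(\bd\vartheta)^2=0$. The part of this identity of Cartan degree one is
\begin{equation}\label{H}
  \Omega\wedge(d\cH+d_v\Theta)=0.
\end{equation}

Suppose that a form $dz\wedge\alpha+\alpha'$ is given at each $O_i$, where
$\alpha$ and $\alpha'$ are Laurent series free of $dz$. Let $\Res$ denote the
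sum of the three residues of $\alpha\,dz$. This operation anticommutes with $d$
and $\bd$. By the residue theorem it vanishes on \emph{global} forms, that is,
on expansions of a single form that is rational in $z$ and has no poles other
than the $O_i$.

\subsubsection{The nonlocal variables}

For $\beta\in a+\mathbb{Z}^3$ with $\sum\beta_i=1$, define the Cartan $1$-form
\begin{equation}\label{penrose}
  q[\beta]=\Res\bigl(\lambda^{\beta-\one}\,dz\wedge\cH\bigr).
\end{equation}
At $O_i$ we have $\lambda^{a-\one}dz=O(\zeta^{a_i})$ and
$\cH=d_vZ^0+O(\zeta^{1-a_i})$. So only $Z^0$ at $O_3$ contributes to $q[a]$,
and
\[
  q[a]=-\operatorname*{res}_{z=-1}\frac{dz}{\lambda_1\lambda_3}\;d_vu=d_vu.
\]

We claim that the forms $\phi^i=q[\gamma+e_i]$ satisfy~\eqref{dirac}. Their sum
vanishes because $\sum\lambda_i=0$. By~\eqref{Omega}, the
$dz\wedge dx^i\wedge dx^j$ component of~\eqref{H} says that
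\[
  \frac{a_iu_i}{\lambda_i}D_j\cH-\frac{a_ju_j}{\lambda_j}D_i\cH
  +\lambda_ku_{ij}\,\partial_z\cH
\]
is $\varphi$ times a global form. Multiply by
$\lambda_i\lambda_j\lambda^{\gamma-\one}dz$, apply $\Res$, and integrate the
last term by parts. Since
$(\lambda^\gamma)'=\lambda^{\gamma-\one}(\gamma_i\lambda_j-\gamma_j\lambda_i)$,
the result is~\eqref{dirac}.

Hence the $q[\beta]$ solve the whole chain of Subsection~\ref{ssec:constr},
with
\[
  q=d_vu,\qquad p=q[\one-2a]=\Res(\varphi^2dz\wedge\cH).
\]
In particular, $\ell^*p=0$.

\subsubsection{Closedness}

Put $T=\cH\wedge\bd\Theta\wedge(\bd\Theta+\bd\vartheta)$. Since
$\bd\cH=\bd\vartheta-\bd\Theta$ and $(\bd\vartheta)^2=0$, we have
$\bd T=-(\bd\Theta)^3$. This is $\varphi^3$ times a rational form. It is global
because $n\in\mathbb{Z}^3$. Therefore $\varpi=\frac13\Res T$ is a closed
$4$-form on $\tilde\E$.

Let $\varpi^{m,4-m}$ be its component of Cartan degree $m\geq1$.
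By~\eqref{polar} and~\eqref{H},
\[
  \varpi^{1,3}=\tfrac23\Res(\cH\wedge\Omega^2)=0,\qquad
  \varpi^{2,2}=\Res(\cH\wedge\Omega\wedge d_v\Theta).
\]
The closedness of $\varpi$ gives $d_v\varpi^{2,2}=-d_h\varpi^{3,1}$.

It remains to compare $\varpi^{2,2}$ with the Green form. For an arbitrary
function $\chi$, let $\Gamma(\chi)=\Res(\cH\wedge\Omega\wedge\Theta_\chi)$.
By~\eqref{H} and~\eqref{polar},
\[
  d_h\Gamma(\chi)=\Res(d_v\Theta\wedge\Omega\wedge\Theta_\chi)
  -\ell(\chi)\,p\wedge\vol=-\ell(\chi)\,p\wedge\vol,
\]
because the form under $\Res$ is global. So, for a suitable sign,
$\Gamma(\chi)\pm G(\chi,p)$ is $d_h$-closed identically in $\chi$. By the
algebraic Poincar\'e lemma it equals $d_h$ of an expression that is linear in
$\chi$ and its derivatives. Substituting $q=d_vu$ for $\chi$, we obtain
$\varpi^{2,2}=\pm G(q,p)$ modulo $d_h$-exact forms.

Thus $d_vG(q,p)$ is $d_h$-exact. Appendix~\ref{app:nonexact} shows that
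$G(q,p)$ itself is not. This proves Theorem~\ref{main}(3). \qed

\section*{Conclusion}

For $S\neq0$, the operators $L_\beta$ are classified up to B\"acklund
transformations by the class of $\beta$ modulo $\mathbb{Z}^3$. The tangent and
cotangent equations fall into the same class exactly when $3a\in\mathbb{Z}^3$.
The same condition makes $(\bd\Theta)^3$ single-valued, and this is why the
structure is symplectic. The Veronese case $S=0$ is not covered, because the
proof of Proposition~\ref{prop:rigid} uses $\sum a_i\neq0$.

\appendix

\section{The transport equation}\label{app:transport}

Let $r=Pp=Qq$, and let $I\subset K[\xi]$ be the ideal generated by the symbols
of the operators that kill $r$. By~(b), $I\subset(g)$.

The derivatives of $q$ of order at most $m$ span a space of dimension
$(m+1)^2$. So those of $r$ span a space of dimension at most $m^2+O(m)$. If
$I\subset(g^2)$, this dimension would be at least $2m^2+O(m)$. Hence some
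$R\in\D$ satisfies $Rr=0$ and $\sigma_R=hg$ with $g\nmid h$. As $q$ and $p$ are
free,
\[
  RQ=Q'L_\beta,\qquad RP=P'L_{\beta'}
\]
for some $Q',P'\in\D$.

Write all operators with coefficients on the left. Let $R_1$ and
$l_\beta=\sum\beta_ku_{ij}\xi_k$ be the subleading terms of the full symbols of
$R$ and $L_\beta$. The leading terms of $RQ=Q'L_\beta$ give
$\sigma_{Q'}=h\sigma_Q$. The next terms give, modulo $g$,
\[
  R_1\sigma_Q+h\sum\frac{\partial g}{\partial\xi_i}D_i\sigma_Q
  \equiv h\sigma_Ql_\beta+\sum\frac{\partial(h\sigma_Q)}{\partial\xi_i}D_ig.
\]
Put
\[
  H=\sum\Bigl(\frac{\partial g}{\partial\xi_i}D_i
  -D_i(g)\frac{\partial}{\partial\xi_i}\Bigr),
\]
where $D_i$ acts with $\xi$ fixed. Then $H(g)=0$, and the congruence shows that
on $V$ the function $H(\sigma_Q)/\sigma_Q-l_\beta$ depends on $R$ alone. The
same computation applies to $P$ and $\beta'$. Subtracting, we get
\begin{equation}\label{Hs}
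  H(s)/s=l_\beta-l_{\beta'}=-\textstyle\sum\varepsilon_ku_{ij}\xi_k.
\end{equation}

Now pass to the coordinates $\lambda$. With $\pi=\xi_1\xi_2\xi_3$ we have
$g=\pi\sum\lambda_i$, and on $V$
\[
  \frac{\partial g}{\partial\xi_i}=-\frac{\pi\lambda_i^2}{a_iu_i},\qquad
  D_i(g)=\pi\sum_{l=1}^3\frac{\lambda_lu_{il}}{u_l},\qquad
  u_{ij}\xi_k=\pi v_{ij}\lambda_i\lambda_j.
\]
It follows that
\[
  H(\lambda_i)=\lambda_i\Bigl(\frac{H(u_i)}{u_i}-\frac{H(\xi_i)}{\xi_i}\Bigr)
  =\pi\sum_{l\neq i}v_{il}\lambda_i\lambda_l(a_l\lambda_i-a_i\lambda_l).
\]
So, with $D_i$ now acting at fixed $\lambda$,
\[
  \frac1\pi H=-\sum\frac{\lambda_i^2}{a_iu_i}D_i
  +\sum v_{ij}\lambda_i\lambda_j(a_j\lambda_i-a_i\lambda_j)\,\partial_{ij},
\]
and \eqref{Hs} becomes~\eqref{transport}.

\section{Proof of Proposition~\ref{prop:darboux}}\label{app:darboux}

Fix $O_i$ and put $\alpha=a_i$. We have
\[
  \Theta-dZ^0=c\,u_i\zeta^{-\alpha}dx^i+O(\zeta^{1-\alpha})
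\]
with a real $c\neq0$. At $O_1$ and $O_2$ this is read off from the definition
of $\Theta$. At $O_3$ it follows from
\[
  \Theta+d(\varphi\lambda_2u)=\varphi\Bigl(\lambda_2u_3\,dx^3-\lambda_3u_2\,dx^2
  +\frac{a_1u}{\lambda_1}\,dz\Bigr).
\]
Start with $X=x^i$, $Y=Y_0\zeta^{-\alpha}$, $Z=Z^0$, where $Y_0=cu_i$.

Suppose that for some $m\geq1$
\[
  E:=\Theta-Y\,dX-dZ=\zeta^{m-\alpha}\theta+O(\zeta^{m+1-\alpha}),\qquad
  \theta=\theta_0\frac{d\zeta}{\zeta}+\sum_{l=1}^3\theta_l\,dx^l,
\]
where $\theta_0,\dots,\theta_3$ do not depend on $\zeta$. Add $\zeta^mX_m$ to
$X$, $\zeta^{m-\alpha}Y_m$ to $Y$, and $\zeta^{m-\alpha}(W-Y_0X_m)$ to $Z$. Up
to higher-order terms, $Y\,dX+dZ$ changes by
\[
  \zeta^{m-\alpha}\Bigl(Y_m\,dx^i+d_hW-X_m\,d_hY_0
  +\bigl((m-\alpha)W+\alpha Y_0X_m\bigr)\frac{d\zeta}{\zeta}\Bigr).
\]
We require this to equal $\zeta^{m-\alpha}\theta$. The $d\zeta$ and $dx^i$
components determine $X_m$ and $Y_m$ in terms of $W$. With
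$\varkappa=(m-\alpha)/\alpha$, the other two components become
\begin{equation}\label{W}
  D_l(u_i^\varkappa W)=\psi_l\quad(l=j,k),\qquad
  \psi_l=u_i^\varkappa\Bigl(\theta_l+\frac{u_{il}}{\alpha u_i}\theta_0\Bigr).
\end{equation}

To check compatibility, put $\mu=u_i\zeta^{-\alpha}$ and
$\psi=\sum_{l=1}^3\psi_l\,dx^l$. The lowest-order term of
$0=\Omega^2=2\,dY\wedge dX\wedge dE+dE\wedge dE$ gives
\[
  d\mu\wedge dx^i\wedge d(\zeta^{m-\alpha}\theta)=0.
\]
Modulo $d\mu$ we have $d\zeta/\zeta\equiv d_hu_i/(\alpha u_i)$, and hence
$\zeta^{m-\alpha}\theta\equiv\mu^{-\varkappa}\psi$. Therefore
$dx^i\wedge d_h\psi=0$, that is, $D_j\psi_k=D_k\psi_j$.

This is a two-component conservation law, and we adjoin its potential
$u_i^\varkappa W$. Then \eqref{W} holds and the order of $E$ increases.
Induction on $m$ at each of the three points produces $\tilde\E$. \qed

\section{Non-exactness of the Green form}\label{app:nonexact}

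Take the solution $u=x^1+x^2+x^3$ and lift it to $\tilde\E$ by integrating the
equations for the potentials one after another. Along this solution,
$\ell=g(D)$ has constant coefficients. Fix a real $\xi\in V$ with
$\xi_1\xi_2\xi_3\neq0$. Put
$v=\sum(\partial g/\partial\xi_i)\,\partial/\partial x^i$, and let $\Pi$ be a
plane transversal to $v$.

Choose a real smooth function $f_0\not\equiv0$ with $v(f_0)=0$ whose
restriction to $\Pi$ has compact support. Put $f_0^\pm=f_0$ and solve
$\pm v(f^\pm_{m+1})=-g(D)f^\pm_m$ with zero data on $\Pi$. This gives two
formal solutions of $\ell q=0$,
\[
  q^\pm=e^{\pm\tau\xi\cdot x}\sum_{m\geq0}f^\pm_m\tau^{-m},
\]
supported in the tube $\operatorname{supp}f_0$.

On series $e^{\pm\tau\xi\cdot x}C^\infty((\tau^{-1}))$ each $D_l$ is
invertible, and its inverse does not enlarge supports. Consider the two
linearized equations for a potential of $\tilde\E$. The first has a unique
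solution in this class. The second then follows from compatibility and the
injectivity of $D_l$. So $q^+$ and $q^-$ extend to solutions of the
linearization of $\tilde\E$ supported in the tube, and Cartan forms can be
evaluated on them.

Along our solution, \eqref{dirac} reads $a_iD_j\phi^j=a_jD_i\phi^i$. Hence $p$
takes the values
\[
  p^\pm=e^{\pm\tau\xi\cdot x}\bigl(sf_0+O(\tau^{-1})\bigr),\qquad
  s=\prod_{i=1}^3(a_i/\xi_i)^{1-n_i}\neq0.
\]
Write $g=\sum_{l,m}g^{lm}\xi_l\xi_m$ with symmetric $g^{lm}$. The Green form
has the components $\sum_mg^{lm}(p\,D_mq-q\,D_mp)$. Up to sign, its value on
our pair of solutions is
\[
  G(q^+,p^-)-G(q^-,p^+)=2\tau sf_0^2\,\iota_v\vol+O(1),
\]
and the integral of this form over $\Pi$ is nonzero.

A $d_h$-exact form of type $(2,2)$ would evaluate to the differential of a
$1$-form supported in the tube. Its integral over $\Pi$ would vanish by
Stokes' theorem. Hence $G(q,p)$ is not $d_h$-exact. \qed

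\end{document}
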